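# No-regret learning in logarithmic space

Claude

*Autonomous unpublished manuscript*

## Abstract

In the experts problem, a learner follows one of $n$ experts in each of $T$ rounds and tries to gain almost as much as the best expert in hindsight. The classical algorithms store a number for every expert. Srinivas, Woodruff, Xu, and Zhou [2022] asked how much memory is really needed. Against an oblivious adversary, Peng and Zhang [2023] obtained sublinear regret in sublinear space, and Peng and Rubinstein [2023] obtained regret $\widetilde O(\sqrt{nT})$ with $\mathrm{polylog}(nT)$ bits. For large $T$, the known lower bound is only the $\Omega(\log n)$ bits needed to name an expert.

In this work, we show that logarithmic space suffices. For every fixed $\gamma>0$, we achieve regret $\mathrm{poly}(n)\cdot T^{1/2+\gamma}$ with $O(\log(nT))$ bits, storing only a constant number of experts. It follows that for sufficiently large $T$, the space complexity of achieving any inverse-polynomial (in $n$) average regret is $\Theta(\log n)$. Our main observation is that the advantage of the best switching sequence of experts over the best fixed expert can pay for the errors of crude multiplicative approximations. We compute these approximations with hierarchical searches that hold one expert at a time.

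## 1 Introduction

Prediction with expert advice is a basic model of sequential decision making. In each of $T$ rounds, a learner follows one of $n$ experts and then learns what the experts gained. Its *regret* is the total gain of the best expert minus its own. The multiplicative weights algorithm has regret $O(\sqrt{T\log n})$ [1, 2] and is a standard subroutine in boosting, game solving, and optimization [3]. It keeps a running total for every expert, so its space is at least linear in $n$.

Srinivas, Woodruff, Xu, and Zhou [4] began the study of the memory needed for this problem. They showed that $S$ bits force regret roughly $\min\{T,\sqrt{nT/S}\}$, and matched this bound when the rounds arrive in random order. For worst-case gains fixed in advance, Peng and Zhang [5] achieved regret $\widetilde O(n^2T^{2/(2+\delta)})$ in space $\widetilde O(n^\delta)$. They also achieved average regret $\epsilon$ with $O(\epsilon^{-2}\log^3(nT))$ bits. Aamand, Chen, Nguyễn, and Silwal [6] improved the exponent of $T$ to $1/(1+\delta)$, and asked whether sublinear regret remains possible when the space is only logarithmic.

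Peng and Rubinstein [7] answered this question up to polylogarithmic factors, with regret $\widetilde O(\sqrt{nT})$ in $\mathrm{polylog}(nT)$ bits. They also showed that an adaptive adversary forces about $\sqrt n$ bits, so obliviousness is necessary. Polylogarithmic space has since been achieved for interval regret [8] and for bandit feedback [8, 9].

The pools of experts stored by these worst-case algorithms grow with $n$ or $T$. In contrast, a constant number of words suffices for *stochastic* bandits [10]. To our knowledge, it was open whether a constant number of words allows sublinear regret on worst-case gains. The goal of this paper is to show that it does.

### 1.1 Our result

**Theorem 1.1.** *There is an absolute constant $c$ with the following property. For all $n,T\ge4$ and every integer $r\ge1$, there is an algorithm for the experts problem that uses $O(r\log(nT))$ bits, reads $O(r)$ gains per round, and has regret at most*
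$$(n\log T)^c\cdot T^{1/2+2^{-r}}$$
*with probability at least $1-1/(nT)$ against every oblivious adversary.*

The algorithm does not use a random oracle. Constant $r$ gives a constant number of words. Taking $r=\lceil\log\log T\rceil$ gives regret $\mathrm{poly}(n,\log T)\sqrt T$ with $O(\log(nT)\log\log T)$ bits.

**Corollary 1.2.** *There is a constant $C$ such that, for $0<\epsilon\le1/2$ and $T\ge(n/\epsilon)^C$, expected regret $\epsilon T$ is achievable with $O(\log(n/\epsilon))$ bits. Every algorithm with expected regret at most $T/2$ needs $\log n-1$ bits.*

Some polynomial dependence on $n$ in the regret is necessary [4]. Ours is much larger than the $\sqrt n$ of [7], and our constants are far from practical. We leave open whether regret $\widetilde O(\sqrt{nT})$ is achievable with a constant number of words. We prove both statements in Section 7.1.

Several ingredients come from earlier work. Competing with the best member of a pool in each epoch, dropping experts by their cumulative performance, and improving the exponent of $T$ by bootstrapping are from [5, 6, 7]. Our searches use the memory discipline of the sample-and-check algorithm of Velusamy and Yu [11] for heavy hitters: candidates are checked on geometrically growing intervals, many components keep $O(\log\log n)$ bits each, and the space for a full identifier is shared among them. Nested bandit algorithms were used to save memory by Xu and Zhao [12], and switching sequences of experts go back to Herbster and Warmuth [13]. Asi et al. [14] also spend a surplus over the best expert as a budget, in order to limit the number of distinct experts ever followed.

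## 2 Technical overview

Most of the paper concerns an easier *pool game*. In each step, a strategy chooses a pool of $O(1)$ experts and receives the largest gain in the pool. We show that its regret can be made $\mathrm{poly}(n,\log T)$. Running multiplicative weights on the pool then gives Theorem 1.1.

### 2.1 Warmup: stacking collectors

Suppose that, given a baseline strategy, we can add $O(1)$ experts to its pool and collect half of any expert's advantage over the baseline. Call this procedure a *collector*. Stacking $k$ collectors divides the regret by $2^k$, so about $\log T$ layers suffice. This is too many, since each layer stores an expert.

Our collector obtains a $1-(\log n)^{-1/5}$ fraction of the advantage. Even so, a constant number of layers divides the regret by only $\mathrm{polylog}(n)$.

### 2.2 Paying for an approximation

Let $b$ be the best expert. Let $\Delta$ be the amount by which the best switching sequence of experts beats $b$, after paying a fee for each switch. Our collectors work on every interval, so the layers approach this switching sequence, which is $\Delta$ ahead of $b$. It is therefore enough to start from a baseline with regret $\mathrm{polylog}(n)\cdot\Delta$.

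To build this baseline, we run a collector on top of a single expert $j$. The amount collected measures how far $j$ is from being locally best. This measurement is a nonnegative loss, and the total loss of $b$ is at most $\Delta$. What remains is to approximate the smallest total loss within a polylogarithmic factor.

### 2.3 Sample-and-check with one stored expert

Both the collector and the loss approximation use a hierarchy of searches. A search at one level repeatedly obtains a candidate from the level below, checks it, and stops at the first success. Stopping means that only one level stores an expert at any time.

The analysis is a dichotomy. At each level, either other candidates do about as well as $b$, in which case holding them is profitable, or the probability of returning $b$ grows by a large factor. That probability starts at $1/n$ and cannot exceed $1$. Hence the first case must occur often.

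## 3 Preliminaries

### 3.1 Problem definitions

**Definition 3.1 (Experts problem).** Gains $g_t(i)\in[0,1]$, for $t\in[T]$ and $i\in[n]$, are fixed in advance. In round $t$, the algorithm chooses $i_t$ and then reads entries of $g_t$. Its regret is $\max_i\sum_tg_t(i)-\sum_tg_t(i_t)$. Its space is the number of bits kept between rounds, including any random bits that it reuses. It knows $n$ and $T$.

**Definition 3.2 (Pool game).** Values $x_t(i)\in[0,1]$ are fixed in advance for at most $T$ steps. Before step $t$, a strategy chooses a pool of experts. It reads only their values, and its reward $r_t$ is the largest of them, or $0$ for an empty pool. The strategy is *compact* if its pools have size $O(1)$ and it uses $O(\log(nT))$ bits.

For a set of steps $I$, write $x_I(i)=\sum_{t\in I}x_t(i)$ and $r(I)=\sum_{t\in I}r_t$. Write $a^+=\max\{a,0\}$. Logarithms are in base $2$, and
$$z=\lceil\log n\rceil.$$
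By duplicating experts, we assume that $n$ exceeds a large absolute constant. We call a quantity *small* if it is at most $(n\log T)^{O(1)}$.

"With high probability" means with probability at least $1-(nT)^{-C}$, for a constant $C$ of our choice. This choice affects only small quantities and the constant in the space bound. We take union bounds over $(nT)^{O(1)}$ such events without comment.

Different subroutines use independent coins. When the input of one subroutine depends on the coins of others, we condition on those coins, which fixes the input.

We round the original gains to multiples of $1/T$, which changes the regret by $O(1)$. Every derived input involves only $O(1)$ divisions by integers of size $(nT)^{O(1)}$. Thus each running sum takes $O(\log(nT))$ bits.

### 3.2 Concentration and regret bounds

**Lemma 3.3.** *Let $Y_1,\dots,Y_k\in[0,D]$ satisfy $\mathbb E[Y_a\mid Y_1,\dots,Y_{a-1}]\ge m_a$ for fixed reals $m_a$. For $\eta,\delta\in(0,1)$, with probability at least $1-\delta$,*
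$$\sum_aY_a\ge(1-\eta)\sum_am_a-\frac{D\ln(1/\delta)}{\eta}.$$

*Proof.* By convexity and $1-e^{-\eta}\ge\eta(1-\eta)$, the conditional expectation of $e^{-\eta Y_a/D}$ is at most $e^{-\eta(1-\eta)m_a/D}$. Multiply these bounds and apply Markov's inequality. ∎

**Theorem 3.4 (Hedge; see [2]).** *Consider $O(1)$ options and $B$ rounds of gains in $[0,1]$. There is a rule that maps the options' cumulative gains to a distribution $p_t$ such that, on every sequence, the sum of the $p_t$-averages of the gains is within $O(\sqrt B)$ of the best option's total. Sampling from $p_t$ gives regret $O(\sqrt{B\log(2/\delta)})$ with probability at least $1-\delta$.*

We also need a standard consequence for bandit feedback.

**Lemma 3.5.** *Suppose that executing option $o\in\{1,2\}$ in round $a\in[m]$ has fixed expected reward $y_a(o)\in[0,1]$ and reveals a fresh bit with that mean. Using $O(\log m)$ bits, one can obtain expected total reward at least $\max_o\sum_ay_a(o)-O(m^{3/4})$.*

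*Proof.* Keep a counter for each option. With probability $\xi=m^{-1/4}$, execute a uniformly random option and add its bit to its counter. Otherwise, choose an option by Hedge applied to the counters. The increments have conditional means $\xi y_a(o)/2$, so Hedge has expected regret $O(\sqrt m/\xi)$ with respect to $y$. Exploration costs at most $\xi m$ more. ∎

## 4 Algorithm for collecting the best expert's gain

In this section, we construct a compact strategy that obtains almost all of any expert's gain on every interval.

**Definition 4.1.** A *$(c,M)$-collector*, where $M$ is a positive integer, is a compact strategy such that, with high probability,
$$r(I)\ge c\,x_I(i)-M\qquad\text{for all intervals }I\text{ and experts }i.$$
A *$(\beta,\eta)$-strategy* is a compact strategy that runs for a fixed number $D=n^{O(1)}$ of steps and has expected total reward at least $\beta(x_{[D]}(i)-\eta D)$ for every $i$.

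We give two $(\beta,\eta)$-strategies and then turn them into a collector. Both arrange the $D=\Lambda^h$ steps, in order, as the leaves of a complete $\Lambda$-ary tree of height $h$. We identify a node $v$ with its interval of steps. The *path* of a leaf consists of the leaf and its ancestors other than the root, so it has $h$ nodes.

Each strategy has a procedure $\mathsf{Search}(v)$ that runs during $v$ and returns an expert at the end of $v$. At a leaf, it returns a uniformly random expert. For the analysis, fix any expert $b$ and put
$$\mu(v)=x_v(b)/|v|,\qquad p(v)=\Pr[\mathsf{Search}(v)\text{ returns }b].$$

**Lemma 4.2.** *Let $F\ge1$ and call some nodes* open. *Put $\omega(v)=2F$ for open nodes and $\omega(v)=1/2$ otherwise. Suppose that every internal node $u$ satisfies*
$$p(u)\ge\frac1\Lambda\sum_{v\text{ child of }u}\omega(v)p(v).$$
*Then at most an $nF^{-h/2}$ fraction of the paths contain $h/2$ or more open nodes.*

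*Proof.* Unrolling gives $1\ge p(\mathrm{root})\ge\frac1n\mathbb E\prod_v\omega(v)$, where the product is over the path of a uniform leaf. On each path in question, the product is at least $F^{h/2}$. ∎

### 4.1 A polylogarithmic fraction

Given an integer $2\le K\le2n$, set
$$L=\lceil\log(4K)\rceil,\quad m=256L^2,\quad \Lambda=8L^2m^2,\quad h=\left\lceil\frac{4\log(4nK)}{\log L}\right\rceil.$$
Divide the children of each node into consecutive *groups* of $m$.

> **Algorithm 1.**
>
> *To probe a group:* choose a uniformly random pair $v<v'$ in it. Call $\mathsf{Search}(v)$ and hold the returned expert during $v'$. The *score* is its average value on $v'$.
>
> $\mathsf{Search}(u)$:
> 1. With probability $1/2$, call $\mathsf{Search}$ on a uniformly random child and return the result.
> 2. Otherwise, choose $\theta$ uniformly from $\{2^{-1},\dots,2^{-L}\}$. Probe the groups of $u$ in order until a score is at least $\theta$, and return that expert. If no score qualifies, return expert $1$.
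>
> *Strategy:* choose $j\in[h]$ uniformly. Probe every group of every node of height $j$.

**Lemma 4.3.** *Algorithm 1 is a $(1/(16\Lambda),1/K)$-strategy, and $\Lambda=O(\log^6K)$.*

*Proof.* We have $\log\Lambda=O(\log L)$, so $h\log\Lambda=O(\log n)$ and $D=n^{O(1)}$. The active calls form a chain, and each stores $O(\log\Lambda)$ bits. Only the lowest one stores an expert and a running sum. Hence the strategy is compact.

Let $a(u)$ be the sum of the expected scores of all groups of $u$. Counting only the outermost probes, the expected reward is at least
$$\frac1{h\Lambda}\sum_{u\text{ internal}}|u|\,a(u).\tag{1}$$

Call a non-root node $v$ *light* if $\mu(v)<2^{-L}$. Otherwise, let $\theta(v)$ be the largest available threshold not exceeding $\mu(v)$, so that $\mu(v)\le2\theta(v)$. Classify each non-light node $v$, with parent $u$, as follows:

- *last*, if no later node of its group is non-light with the same threshold;
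- *open*, if it is not last and $a(u)\le\theta(v)/2$;
- *contested*, otherwise.

Suppose that $v$ is open, and fix a later $v'$ in its group with $\mu(v')\ge\theta(v)$. By Markov's inequality, with probability at least $1/2$ no earlier group scores $\theta(v)$ or more. Then $\mathsf{Search}(u)$ returns $b$ if it takes Step 2, picks $\theta(v)$, picks the pair $(v,v')$, and receives $b$ from $\mathsf{Search}(v)$. The whole event has probability at least
$$\frac{p(v)}{4Lm^2}=\frac{2L\,p(v)}\Lambda.$$
These events are disjoint for distinct $v$. Together with Step 1, they show that Lemma 4.2 applies with $F=L$.

We now discard three sets of leaves.

1. Leaves whose path has a light node. The total value of $b$ on them is at most $2^{-L}D\le D/(4K)$.
2. Leaves whose path has at least $h/4$ last nodes. Each group has at most $L$ last nodes, so their fraction is at most $2^h(L/m)^{h/4}\le L^{-h/4}\le1/(4K)$.
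3. Leaves whose path has at least $h/2$ open nodes. Their fraction is at most $nL^{-h/2}\le1/(4K)$.

Every remaining path has more than $h/4$ contested nodes. A contested child $v$ of $u$ has $\mu(v)\le4a(u)$. Therefore
$$\frac h4\left(x_{[D]}(b)-\frac DK\right)\le\sum_{v\text{ contested}}|v|\mu(v)\le4\sum_u|u|\,a(u).$$
Combining this with (1) proves the lemma. ∎

### 4.2 A vanishing additive error

For the second strategy, set
$$\epsilon=1/\lfloor z^{1/4}\rfloor,\quad\rho=z^{-2},\quad m=z^8,\quad w=8z^5,\quad\Lambda=mw,\quad h=\lceil2z/\log z\rceil.$$
Then $z^h\ge n^2$ and $\epsilon^{-3}\le h\le z$. Divide the children of each node into $m$ consecutive *runs* of $w$. Let $\Theta$ be the set of multiples of $\epsilon^2$ in $[-1,1]$, and put $\phi=1/|\Theta|$. We have $1/z\le\epsilon^2/3\le\phi\le\epsilon^2$.

> **Algorithm 2.**
>
> $\mathsf{Hold}(\theta)$ *on a run:* start with no incumbent. For each child $v$ in order:
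> 1. If there is an incumbent, hold it during $v$. Then drop it if its average value, over all children for which it has been held, is below $\theta$.
> 2. Otherwise, $v$ is *free*. With probability $\rho$, call $\mathsf{Search}(v)$ and make the result the incumbent. With the remaining probability, call $\mathsf{Play}(v)$.
>
> $\mathsf{Search}(u)$: with probability $1/2$, call $\mathsf{Search}$ on a uniformly random child and return the result. Otherwise, choose $\theta\in\Theta$ and a run uniformly. Execute $\mathsf{Hold}(\theta)$ on that run, skipping the calls to $\mathsf{Play}$. Return the final incumbent, or expert $1$ if there is none.
>
> $\mathsf{Play}(u)$: at a leaf, do nothing. Otherwise, choose $\theta\in\Theta$ uniformly and apply Lemma 3.5 to the $m$ runs. The two options are to call $\mathsf{Play}$ on every child of the run, and to execute $\mathsf{Hold}(\theta)$.
>
> *Strategy:* call $\mathsf{Play}(\mathrm{root})$.

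We count only the reward of incumbents held outside calls to $\mathsf{Search}$. To supply the feedback for Lemma 3.5, each $\mathsf{Play}(u)$ returns a bit whose mean is its expected average reward.

These bits are defined recursively. A held child produces a coin whose bias is the incumbent's average value on it. A played child produces the bit returned by $\mathsf{Play}$. Searched children and played leaves produce $0$. A run reports the bit of a uniformly random child, and $\mathsf{Play}(u)$ returns the bit of a uniformly random run. Each random index is chosen when the corresponding run or node begins.

**Lemma 4.4.** *Algorithm 2 is a $(1,O(z^{-1/4}))$-strategy.*

*Proof.* Again $h\log\Lambda=O(\log n)$. Each active call stores $O(\log z)$ bits, and only the lowest one stores an expert and a running sum. So the strategy is compact.

Let $\theta(u)$ be the largest element of $\Theta$ not exceeding $\mu(u)-\epsilon$. Then $\mu(u)-\theta(u)\le2\epsilon$. For a child $v$ of $u$, define
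$$d(v)=\mu(v)-\mu(u),\qquad q(v)=\Pr[v\text{ is free in }\mathsf{Hold}(\theta(u))].$$
Skipping the calls to $\mathsf{Play}$ does not change $q(v)$.

Below, $\mathbb E$ denotes an average over the path of a uniform leaf. Along this path, $\mu$ is a martingale in $[0,1]$, so
$$\mathbb E\sum_vd(v)^2\le1.\tag{2}$$

**Claim.** *For all but an $O(\epsilon)$ fraction of the paths, more than $h/4$ nodes have $q(v)<1/2$.*

Call a child $v$ of $u$ *unsafe* if, for some $k\ge1$, the next $k$ children lie in its run and the average of $\mu$ over them is below $\theta(u)$. The average of $d^2$ over these $k$ children then exceeds $\epsilon^2$.

Scan from left to right. Take the first unsafe child $v$, charge the $k$ children starting at $v$ to the $k$ children following $v$, and continue from the first uncharged unsafe child. The intervals receiving charges are disjoint. Thus $u$ has at most $\epsilon^{-2}\sum_vd(v)^2$ unsafe children. By (2) and Markov's inequality, at most a $4/(h\epsilon^2)\le4\epsilon$ fraction of the paths have $h/4$ or more unsafe nodes.

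Call $v$ *open* if it is safe and $q(v)\ge1/2$. If $b$ becomes the incumbent at a safe child under threshold $\theta(u)$, it is never dropped. So each open $v$ gives an event on which $\mathsf{Search}(u)$ returns $b$, with probability
$$\frac12\cdot\phi\cdot\frac1m\cdot q(v)\rho\,p(v)\ge\frac{2z^2p(v)}\Lambda.$$
These events are disjoint, and they are disjoint from the first branch of $\mathsf{Search}(u)$. Lemma 4.2 with $F=z^2$ shows that at most a $1/n$ fraction of the paths have $h/2$ or more open nodes. This proves the claim.

Let $R(u)$ be $\mu(u)$ minus the expected average reward of $\mathsf{Play}(u)$. Consider executing $\mathsf{Hold}(\theta(u))$ on every run of $u$. A free child contributes expected regret at most $R(v)+2\rho$. An incumbent held for $k$ children has average values summing to at least $k\theta(u)-1$, because it survived the first $k-1$ checks. The expected number of incumbents is at most $\rho\Lambda$. Hence the expected average regret of this option is at most
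$$\frac1\Lambda\sum_v\Big[q(v)R(v)+(1-q(v))(\mu(v)-\theta(u))\Big]+3\rho.$$

When $\theta=\theta(u)$, compare $\mathsf{Play}(u)$ with this option. For every other $\theta$, compare it with the option of playing all children. Lemma 3.5 adds $O(m^{-1/4})=O(z^{-2})$ to the average regret.

Put $c(v)=\phi(1-q(v))\le\epsilon^2$. Since $\mu(v)-\theta(u)\le2\epsilon+|d(v)|\le3\epsilon+d(v)^2/\epsilon$, we obtain
$$R(u)-3\epsilon\le\frac1\Lambda\sum_v\Big[(1-c(v))(R(v)-3\epsilon)+\epsilon\,d(v)^2\Big]+O(z^{-2}).$$
Leaves have $R\le1$. Unrolling and using (2) gives
$$R(\mathrm{root})\le4\epsilon+\mathbb E\prod_v(1-c(v))+O(1/z).$$
By the claim, outside an $O(\epsilon)$ fraction of the paths, the product is at most
$$(1-\epsilon^2/6)^{h/4}\le e^{-1/(24\epsilon)}=O(\epsilon).$$
Thus $R(\mathrm{root})=O(\epsilon)$. ∎

### 4.3 From additive error to a collector

An error of $\eta$ per step is too large when the values are usually zero. We therefore use the reward of an existing collector as a clock.

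**Lemma 4.5.** *Suppose that we have a $(c,M)$-collector and a $(\beta,\eta)$-strategy, where $c,\beta\in(0,1]$, $\eta\in(0,1)$, and $M$, $1/c$, and $1/\eta$ are small. Then there is a $(c',M')$-collector with small $M'$ and*
$$c'=\frac{(1-\eta)\beta}{1+4\eta/c}.$$

*Proof.* Run the given collector, with reward $r$. Cut the steps into *blocks*, ending a block as soon as its reward reaches $M$. Every block has reward at most $2M$. Condition on the collector's coins and on its success. Then every expert's value on a block is at most $A=\lceil3M/c\rceil\le4M/c$.

Treat each block $e$ as one step with values $Z_e(i)=\min\{1,x_e(i)/A\}$. Run independent copies of the $(\beta,\eta)$-strategy on consecutive *frames* of $D$ blocks. Take the union of the two pools, and let $r'$ be the resulting reward. This strategy is compact.

Fix $I$ and $i$, and let $k$ be the number of completed frames contained in $I$. The rest of $I$ lies in at most two frames and contributes at most $2AD$ to $x_I(i)$. Applying Lemma 3.3 to the $k$ frames gives, with high probability,
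$$r'(I)\ge(1-\eta)\beta\big(x_I(i)-2AD-\eta ADk\big)-O\!\left(\frac{AD\log(nT)}\eta\right).$$
Each completed block has reward at least $M$, so $ADk\le4r(I)/c\le4r'(I)/c$. Rearranging proves the lemma. ∎

**Theorem 4.6.** *There is a $(1-z^{-1/5},M)$-collector with small $M$.*

*Proof.* Holding a fresh uniform expert in each step gives a $(1/(2n),O(\log(nT)))$-collector, by Lemma 3.3.

Apply Lemmas 4.3 and 4.5 with $K=2n$ to obtain the fraction $c_1=\Omega(z^{-6})$. Apply them again with $K=\lceil1/c_1\rceil$ to obtain $c_2=\Omega((\log z)^{-6})$. Finally, Lemmas 4.4 and 4.5 give the fraction $1-O(z^{-1/4}\log^6z)\ge1-z^{-1/5}$. ∎

## 5 Algorithm for approximating the smallest loss

In this section, the input consists of losses $\ell_t(i)\in[0,1]$, fixed in advance for an unknown number $N\le T$ of steps. The algorithm holds one expert per step, pays its loss, and reads nothing else.

**Theorem 5.1.** *There is an algorithm using $O(\log(nT))$ bits whose total loss, with high probability, is at most*
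$$O(z^9)\left(\min_i\ell_{[N]}(i)+N/n\right)+\text{a small term}.$$

Replace every loss by $\max\{\ell_t(i),1/n\}$. This adds at most $N/n$ to any expert's total. For the analysis, extend the input forever with losses equal to $1$. Set
$$m=5z^3,\quad w=2z^4,\quad\Lambda=mw,\quad h=\lceil2z/\log z\rceil,$$
$$H_0=z,\quad H_{j+1}=\Lambda(1+2/z)H_j,\quad B_j=H_j/z.$$

> **Algorithm 3.**
>
> $\mathsf{Run}_0$: return a uniformly random expert, using no steps.
>
> A *trial* of $\mathsf{Run}_{j+1}$ calls $\mathsf{Run}_j$ and then holds the returned expert until that expert has accumulated loss at least $B_j$.
>
> $\mathsf{Run}_{j+1}$ has $\Lambda$ trials, divided into $m$ consecutive *batches* of $w$.
> 1. With probability $1-1/z$, perform all trials and return expert $1$.
> 2. Otherwise, choose $a\in[m]$ and $k\in\{0,\dots,z^2-1\}$ uniformly. Perform the trials in order. Stop after the first trial of batch $a$ whose estimated length is at least $2^k$, and return its expert. If there is none, finish all trials and return expert $1$.
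>
> *Algorithm:* call $\mathsf{Run}_h$ repeatedly.

The *length* of a trial is its number of steps, including the recursive call. By induction, $\mathsf{Run}_j$ pays at most $H_j$. Each step costs at least $1/n$, so all lengths are at most $nH_h=n^{O(1)}<2^{z^2}$.

Storing an exact length at each level would take too much space. Instead, each call adds up lengths in floating point, rounding upward with relative error at most $\Lambda^{-3}$, and reports its total to its parent. Each term is rounded $O(\Lambda h)$ times. Thus every estimate lies between the true length and twice the true length.

Each level then stores $O(\log z)$ bits. Only the level currently holding an expert needs exact counters, so the total space is $O(\log(nT))$.

Fix an expert $b$. For a call to $\mathsf{Run}_j$ starting at step $t$, let $\tau_j(t)$ be the expected loss *of $b$* during the call, and let $p_j(t)$ be the probability that the call returns $b$. Define
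$$\pi_j=z^j/n,\qquad\kappa_0=0,\qquad\kappa_{j+1}=(1+5/z)(\kappa_j+\Lambda z).$$

**Lemma 5.2.** *For all $j\le h$ and all $t$,*
$$\frac{\kappa_j\tau_j(t)}{H_j}+\frac{p_j(t)}{\pi_j}\ge1.$$

*Proof.* The case $j=0$ is immediate. For the induction step, consider the execution of all $\Lambda$ trials of $\mathsf{Run}_{j+1}$. The execution in Step 2 can be coupled to be a prefix of this one.

Let $t_s$ be the first step of trial $s$, and let $\tau^*$ be the loss of $b$ during all the trials. Put $q_s=\min\{1,p_j(t_s)/\pi_j\}$. Summing the induction hypothesis over the trials gives
$$\Lambda\le\frac{\kappa_j\mathbb E\tau^*}{H_j}+\mathbb E\sum_sq_s.\tag{3}$$

Let $d(t)$ be the number of steps, starting at $t$, that $b$ needs to accumulate loss at least $B_j$. Call trial $s$ *visible* if fewer than $d(t_s)/4$ steps have elapsed in its batch when it starts. Visibility is determined before the trial begins. Put $V=\mathbb E\sum_{s\text{ visible}}q_s$.

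We first show that
$$p_{j+1}(t)\ge\frac{\pi_jV}{z^3m}.\tag{4}$$
Suppose that trial $s$ is visible and its recursive call returns $b$. Then its length is at least $d(t_s)$, while all earlier trials of its batch have estimated length below $d(t_s)/2$.

With probability $1/(z^3m)$, the call takes Step 2 and chooses this batch and $k=\lfloor\log d(t_s)\rfloor$. It then stops exactly at trial $s$ and returns $b$. These events are disjoint for distinct $s$, which proves (4).

Next we count the invisible trials when $\tau^*<B_j$. Let $S_a$ be the number of steps from the start of batch $a$ to the end of the last trial. For a trial $s$ in batch $a<m$, we have $d(t_s)>S_{a+1}$. If $s$ is invisible, then
$$S_a-S_{a+1}\ge d(t_s)/4>S_{a+1}/4.$$
Since $1\le S_m\le\dots\le S_1<2^{z^2}$, this happens for at most $4z^2$ batches. Including the last batch, at most $5z^2=m/z$ batches contain an invisible trial.

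By Markov's inequality, $\Pr[\tau^*\ge B_j]\le z\,\mathbb E\tau^*/H_j$. So the expected number of invisible trials is at most $\Lambda/z+\Lambda z\,\mathbb E\tau^*/H_j$, and (3) gives
$$(1-1/z)\Lambda\le\frac{(\kappa_j+\Lambda z)\,\mathbb E\tau^*}{H_j}+V.$$
Step 1 gives $\tau_{j+1}(t)\ge(1-1/z)\mathbb E\tau^*$. Divide by $(1-1/z)\Lambda$ and use (4) to obtain
$$1\le\frac{1+2/z}{(1-1/z)^2}\cdot\frac{(\kappa_j+\Lambda z)\tau_{j+1}(t)}{H_{j+1}}+\frac{2z^3}w\cdot\frac{p_{j+1}(t)}{\pi_j}.$$
The first factor is at most $1+5/z$, and $2z^3/w=1/z$. This completes the induction. ∎

*Proof of Theorem 5.1.* Take $b$ to be the best expert. We have $\pi_h\ge2$ and $\kappa_h\le e^5h\Lambda z=O(z^9)$. By Lemma 5.2, the loss of $b$ during each call to $\mathsf{Run}_h$ has conditional expectation at least $H_h/(2\kappa_h)$. This loss is always at most $nH_h$.

By Lemma 3.3, with high probability $b$ loses at least
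$$\frac{kH_h}{4\kappa_h}-O(nH_h\log(nT))$$
during the first $k$ calls. Choose the least $k$ for which this exceeds the total modified loss of $b$ on $[N]$. These $k$ calls then cover $[N]$, and the algorithm pays at most $kH_h$ on them. ∎

## 6 Algorithm for the pool game

In this section, we combine Theorems 4.6 and 5.1. Let $g_t(i)$ be the input of the pool game, and let $b$ be its best expert. The *deficit* of a strategy on an interval $J$ is $g_J(b)$ minus its reward on $J$.

Throughout, "collector" means the one from Theorem 4.6. Put $\sigma=z^{-1/5}\le1/2$ and
$$\lambda=8M,\qquad A=3\lambda,\qquad Q=A(2M+1),\qquad H=5nQ.$$
All four quantities are small. For an interval $J$, define
$$\Delta(J)=\max\sum_{a=1}^k\big(g_{I_a}(i_a)-g_{I_a}(b)-\lambda\big),$$
where the maximum is over $k\ge0$, disjoint intervals $I_a\subseteq J$, and experts $i_a$. Let $\Delta$ be its value on the entire input. For disjoint intervals $J_1,J_2,\dots$, we have $\sum_e\Delta(J_e)\le\Delta$.

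### 6.1 Measuring an expert

> **Algorithm 4: $\mathsf{Watch}(j)$.**
> 1. Hold $j$, and run a collector on $x_t(i)=(g_t(i)-g_t(j))^+$.
> 2. Cut the steps into blocks, ending a block as soon as this collector's reward in it reaches $\lambda$.
> 3. Run a second collector, treating each block $e$ as one step with values
> $$Z_e(i)=\min\{1,(g_e(i)-g_e(j)-\lambda)^+/A\}.$$
> 4. Maintain the *reading* $X$, equal to $A$ times the second collector's reward on completed blocks.

The pool consists of $j$ and the pools of both collectors. This is a compact strategy, and its reading increases by at most $A$ at a time.

**Lemma 6.1.** *Suppose that $\mathsf{Watch}(j)$ has run on an interval $J$ and has reading $X$.*

1. *If $j=b$, then $X\le\Delta(J)$.*
2. *With high probability, simultaneously for all stopping points, its deficit on $J$ is at most $2X+Q$.*

*Proof.* If $j=b$, each completed block $e$ adds at most $\max_i(g_e(i)-g_e(b)-\lambda)^+$ to $X$. The blocks are disjoint, which proves the first part.

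For the second part, assume that both collectors succeed, and let $r$ be the reward of the first. Every block, completed or not, satisfies
$$x_e(b)\le2(\lambda+1+M)\le A.$$
So the truncation in $Z_e(b)$ is inactive. If $k$ blocks are complete, then
$$g_J(b)-g_J(j)\le A\sum_eZ_e(b)+k\lambda+A.$$
The second collector gives $A\sum_eZ_e(b)\le2X+2AM$. Also $k\lambda\le r(J)$, and the reward of $\mathsf{Watch}(j)$ is at least $g_J(j)+r(J)$. The bound follows. ∎

### 6.2 A baseline with regret proportional to $\Delta$

> **Algorithm 5.** Take the union of the following two pools.
> 1. For $j=1,\dots,n$ in turn, run a fresh $\mathsf{Watch}(j)$ until its reading reaches $Q$. One such cycle is a *phase*. Repeat.
> 2. Run Algorithm 3 with one step per phase. When it chooses $j_e$ for phase $e$, run a fresh $\mathsf{Watch}(j_e)$ throughout that phase. If the final reading is $X$, report the loss $\min\{1,X/H\}$.

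**Lemma 6.2.** *Algorithm 5 is compact. With high probability, its total deficit is at most $O(z^9)\Delta$ plus a small term.*

*Proof.* Only two copies of $\mathsf{Watch}$ are active at a time, so the algorithm is compact.

Each copy in Step 1 has reading at most $Q+A\le2Q$, and hence deficit at most $5Q$. So the deficit in each phase, including an unfinished one, is at most $H$.

Let $N$ be the number of phases. Each completed phase contains a copy of $\mathsf{Watch}(b)$ whose reading reaches $Q$. Lemma 6.1 therefore gives
$$NQ\le\Delta+Q.\tag{5}$$

Condition on the coins of Step 1, which fixes the phases. For the analysis, run an independent copy of $\mathsf{Watch}(j)$ in every phase $e$ for every $j$, and condition on these coins too. This fixes losses $\ell_e(j)$ independently of the coins of Algorithm 3. Step 2 executes only the copies that Algorithm 3 selects.

By Lemma 6.1, $\sum_e\ell_e(b)\le\Delta/H$. Moreover, the deficit in phase $e$ is at most $2H\ell_e(j_e)+Q$. This follows from Step 1 when $\ell_e(j_e)=1$, and from Lemma 6.1 otherwise.

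By Theorem 5.1, the total deficit is at most
$$O(z^9)(\Delta+HN/n)+NQ+\text{a small term}.$$
Since $HN/n=5NQ$, inequality (5) finishes the proof. ∎

### 6.3 Removing the dependence on $\Delta$

**Theorem 6.3.** *There is a compact strategy for the pool game whose total reward, with high probability, is within a small quantity $P$ of the best expert's total.*

*Proof.* Let $y^0_t$ be the reward of Algorithm 5. For $s=1,\dots,50$, run a collector on the values $(g_t(i)-y^{s-1}_t)^+$. Add its pool to the previous pools, and let $y^s_t$ be the reward of the union. Then $y^s_t-y^{s-1}_t$ is exactly the reward of the new collector. The resulting strategy is compact.

With high probability, for every interval $I$, expert $i$, and layer $s$,
$$g_I(i)-y^s(I)\le\sigma\big(g_I(i)-y^{s-1}(I)\big)+M.$$
This holds regardless of the sign of the expression in parentheses. With $\kappa=\sigma^{50}=z^{-10}$, iteration gives
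$$y^{50}(I)\ge(1-\kappa)g_I(i)+\kappa y^0(I)-2M.\tag{6}$$

Take $k$ intervals and experts attaining $\Delta$, and fill the gaps with $b$. This partitions the input into at most $2k+1$ intervals. If $G$ is the total gain of $b$, the chosen experts gain $G+\Delta+8Mk$ in total.

Sum (6) over this partition and apply Lemma 6.2. For a small $P_0$, the total reward is at least
$$G+(1-\kappa)(\Delta+8Mk)-\kappa\big(O(z^9)\Delta+P_0\big)-2M(2k+1).$$
The coefficients of $\Delta$ and $k$ are nonnegative for large $n$. Hence the reward is at least $G-P_0-2M$. ∎

## 7 Algorithm for the experts problem

We now pass from pools to single experts, using the bootstrapping method of [5, 6, 7]. Let $P\ge1$ be as in Theorem 6.3. Choose $\nu=O(\sqrt{\log(nT)})$, with $\nu\ge1$, so that Hedge on a pool and one extra option has regret at most $\nu\sqrt B$ over $B$ rounds with high probability. Put
$$W=24\nu P,\qquad\alpha_r=\frac1{2-2^{-r}}.$$

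**Lemma 7.1.** *For every $0\le r\le\lceil\log\log T\rceil$ and every horizon $\tau\le T$, there is an algorithm $\mathcal A_r$ with regret at most $W\tau^{\alpha_r}$ with high probability. It uses $O((r+1)\log(nT))$ bits and reads $O(r+1)$ gains per round.*

*Proof.* Let $\mathcal A_0$ always follow expert $1$. For the induction step, write $\alpha=\alpha_r$ and $\alpha'=\alpha_{r+1}=2\alpha/(2\alpha+1)$. Put $B_*=\tau^{2/(2\alpha+1)}\le\tau$, so that
$$B_*^\alpha=\frac\tau{\sqrt{B_*}}=\tau^{\alpha'}.$$
If $B_*\le(4P)^2$, then $\tau\le4P\tau^{\alpha'}$, and any algorithm has the required regret.

Otherwise, let $B=\lfloor B_*/(4P)^2\rfloor$ and $R=\lceil WB^\alpha\rceil$. Divide the rounds into epochs of length $B$, with the last one possibly shorter. In each epoch $e$, simulate a fresh copy of $\mathcal A_r$, and let $y_e$ be its gain.

Run the strategy of Theorem 6.3 with one step per epoch and values
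$$x_e(i)=\min\{1,(g_e(i)-y_e)^+/R\}.$$
Within each epoch, $\mathcal A_{r+1}$ runs Hedge on the members of the current pool and the simulated $\mathcal A_r$. This adds $O(\log(nT))$ bits and $O(1)$ reads per round.

With high probability, $g_e(i)-y_e\le R$ for all $e$ and $i$. Hence the best expert $b$ satisfies $Rx_e(b)\ge g_e(b)-y_e$. The gain in epoch $e$ is at least $y_e+Rr_e-\nu\sqrt B$, where $r_e$ is the pool's reward. Summing and using Theorem 6.3, the regret is at most
$$PR+2\nu\tau/\sqrt B.$$
Since $\alpha\ge1/2$, we have $R\le2WB^\alpha\le W\tau^{\alpha'}/(2P)$. Since $B\ge B_*/(32P^2)$, the second term is at most $12\nu P\tau^{\alpha'}$. The total is at most $W\tau^{\alpha'}$.

The calls at each recursion depth occupy disjoint intervals. Thus there are $O((r+1)T)$ calls in all, and a union bound covers them. ∎

### 7.1 Proof of Theorem 1.1

For $r\le\lceil\log\log T\rceil$, apply Lemma 7.1 with $\tau=T$. The quantity $W$ is small and independent of $r$, and $\alpha_r\le1/2+2^{-r}$. For larger $r$, use $r_0=\lceil\log\log T\rceil$ instead, which suffices because $T^{2^{-r_0}}\le2$. ∎

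*Proof of Corollary 1.2.* Use Theorem 1.1 with $r=2$ and horizon $T_0=\lceil(n/\epsilon)^{C_0}\rceil$. For a large enough constant $C_0$, its expected regret is at most $\epsilon T_0/2$. Restart it every $T_0$ rounds. This uses $O(\log(n/\epsilon))$ bits. The unfinished final period costs at most $T_0$, which is at most $\epsilon T/2$ when $C$ is large enough.

For the lower bound, choose $b$ uniformly. Give it gain $1$ in every round and give all other experts gain $0$. Suppose that an algorithm with $S$ bits chooses from the distribution $\mathcal D_{t,s}$ when it is in state $s$ in round $t$. Averaged over $b$, its probability of choosing $b$ in that round is at most
$$\frac1n\sum_s\sum_b\mathcal D_{t,s}(b)\le\frac{2^S}n.$$
For some $b$, its expected regret is therefore at least $T(1-2^S/n)$. Expected regret at most $T/2$ requires $S\ge\log n-1$. ∎
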